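\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\phi\varphi
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\iO}{\int_\Omega}
\newcommand{\VA}{V_A^{\rho}}
\newcommand{\VAm}{V_A^{-\rho}}
\newcommand{\VB}{V_B^{\sigma}}
\newcommand{\VC}{V_C^{\tau}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1.}\quad}

\title{Vanishing relaxation in a fractional tumor growth model\\
with singular potentials and degenerate proliferation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
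We study a tumor growth system of Cahn--Hilliard type with three fractional operators and two relaxation parameters $\alpha$ and $\beta$. Colli, Gilardi and Sprekels justified the limit $\alpha\searrow0$ under coercivity assumptions. For no-flux conditions and a proliferation function with zeros, these exclude the logarithmic and double obstacle potentials, and for the joint limit $\alpha,\beta\searrow0$ they exclude no-flux conditions altogether. We show that, without any such assumption, both limits are valid until the phase variable meets an explicit set of degenerate states. In the no-flux case this set contains at most the two pure phases, and we prove by a Carleman estimate that they are never reached if the nutrient operator satisfies an Agmon inequality. In particular, the unrelaxed model of Hawkins-Daarud et al.\ has global weak solutions for both singular potentials and every nonnegative Lipschitz proliferation function. Two examples show that the assumption on the nutrient operator cannot be omitted, and that the known smallness condition on $\alpha$ for the limit $\beta\searrow0$ is sharp.

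\medskip\noindent
\textbf{Key words:} Fractional operators, Cahn--Hilliard systems, tumor growth, singular potentials, asymptotic analysis, Carleman estimate.

\medskip\noindent
\textbf{AMS (MOS) Subject Classification:} 35B25, 35K55, 35K90, 35Q92.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded smooth domain, let $T>0$, and put $Q:=\Omega\times(0,T)$. This paper is concerned with the system
\begin{align}
&\alpha\,\dt\mu+\dt\phi+A^{2\rho}\mu=P(\phi)(S-\mu)&&\text{in }Q,\label{I1}\\
&\mu=\beta\,\dt\phi+B^{2\sigma}\phi+F'(\phi)&&\text{in }Q,\label{I2}\\
&\dt S+C^{2\tau}S=-P(\phi)(S-\mu)&&\text{in }Q,\label{I3}\\
&\mu(0)=\mu_0,\quad\phi(0)=\phi_0,\quad S(0)=S_0&&\text{in }\Omega.\label{I4}
\end{align}
The unknowns are the tumor fraction $\phi$, the chemical potential $\mu$, and the nutrient $S$. The operators $A,B,C$ are nonnegative and selfadjoint in $H:=L^2(\Omega)$, and $P\ge0$ is the proliferation function. The main examples for $F$ are $F_{reg}(s)=\frac14(s^2-1)^2$ and the singular potentials
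\begin{align}
F_{log}(s)&=(1+s)\ln(1+s)+(1-s)\ln(1-s)-c_1s^2,\label{log}\\
F_{2obs}(s)&=c_2(1-s^2),\label{obs}
\end{align}
where $c_1>1$, $c_2>0$, and both are set equal to $+\infty$ for $|s|>1$. If $\alpha=\beta=0$ and all three fractional powers are the Neumann Laplacian, we recover the model of \cite{HZO} without chemotaxis. In applications, $P$ vanishes in a pure phase: usual choices on $[-1,1]$ are $P_0(1+s)$ and $P_0(1-s^2)$.

For the Laplacian, the unrelaxed model with regular potentials was solved in \cite{FGR}, and the relaxed model and its limits were treated in \cite{CGH,CGRS1,CGRS2}. The fractional system was solved for $\alpha,\beta>0$ in \cite{CGSwp}. Our starting point is its asymptotic analysis by Colli, Gilardi and Sprekels \cite{CGS}, who proved convergence along subsequences in three cases.
\begin{itemize}
\item For $\alpha\searrow0$, $\beta>0$ \cite[Sect.~3]{CGS}, they require one of the following: $\ker A=\{0\}$; or $\inf P>0$; or $\ker A$ consists of the constants, these belong to $D(B^\sigma)$, and $F$ is finite with at most exponential growth.
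\item For $\alpha>0$, $\beta\searrow0$ \cite[Sect.~4]{CGS}, they require $\alpha L<1$, where $L$ is the Lipschitz constant of the derivative of the nonconvex part of $F$.
\item For $\alpha,\beta\searrow0$ \cite[Sect.~5]{CGS}, they require $\ker A=\{0\}$.
\end{itemize}
The conditions in the first and third cases serve to bound the component of $\mu$ in $\ker A$. For a singular potential, the classical way to do this \cite{KNP,MZ} needs the mean value of $\phi$ to stay away from $\pm1$. Here the mean value is driven by a source that contains $\mu$ itself and whose coefficient degenerates at the pure phases.

Related results on singular potentials do not face this difficulty. In \cite{CRS}, a hyperbolic relaxation of $\mu$ is removed for constant $P$. In \cite{CGGGR}, the limit $\alpha\searrow0$ is taken for the logarithmic potential without a source. The paper \cite{FLR} treats a nonlocal model with degenerate mobility, and \cite{GSS} treats reaction terms, such as that of Oono, which move the mean value away from a pure phase. To our knowledge, even global existence was open for \eqref{I1}--\eqref{I4} with $\alpha=\beta=0$, Neumann Laplacians, a singular potential, and the above choices of $P$.

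Our main result, Theorem~\ref{main}, treats the first and third limits together. It contains the two corresponding convergence theorems of \cite{CGS} and covers, among others, the following situation:
\begin{quote}
$A=B=C$ is the Neumann Laplacian, $\rho,\sigma>0$ are arbitrary, $\tau\ge1/4$, $F$ is \eqref{log} or \eqref{obs}, $P$ is any nonnegative bounded Lipschitz function, and $\phi_0$ is not a pure phase at which $P$ vanishes.
\end{quote}
The central step is to show that a pure phase cannot be reached in finite time. We use exponential weights in time, a classical device for backward uniqueness (see, e.g., \cite{AN}). They are applied to the $L^1$ distance from the pure phase and to the relative energy, so that neither smoothness of $F$ nor a maximum principle is needed.

The paper is organized as follows. Section~2 contains the assumptions and the known facts we use. Section~3 proves convergence up to the first degenerate state, and Section~4 proves the main result. One might hope that all three limits hold with no additional hypothesis. The last two sections show that this is false: Section~5 gives an operator $C$ for which the problem with $\alpha=\beta=0$ has no solution, and Section~6 shows that the second limit can fail when $\alpha L=1$.

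Throughout, $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $H$, $\|\cdot\|_\infty$ is the supremum norm, and $\overline v$ is the mean value of $v$ over $\Omega$. Real numbers are identified with constant functions. The letter $c$ denotes positive constants that may change from line to line.

\section{General assumptions and known results}

We work in the framework of \cite{CGS}.

\medskip\noindent\textbf{(A1)} $A,B,C$ are unbounded, monotone, selfadjoint linear operators in $H$ with compact resolvents.

\medskip\noindent\textbf{(A2)} $\rho,\sigma,\tau>0$.

\medskip\noindent
Powers are defined spectrally. For $r>0$ we give $V_A^r:=D(A^r)$ the graph norm and denote its dual by $V_A^{-r}$, and likewise for $B$ and $C$. The embeddings $V_A^r\subset H\subset V_A^{-r}$ are dense and compact. The kernel $N:=\ker A$ is finite-dimensional. If $\Pi$ is the orthogonal projection onto $N$, then
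\begin{equation}\label{poinc}
\|v-\Pi v\|_{\VA}\le c\,\|A^\rho v\|\qquad\text{for }v\in\VA.
\end{equation}

\noindent\textbf{(A3)} $F=F_1+F_2$, where $F_1:\R\to[0,+\infty]$ is convex and lower semicontinuous with $F_1(0)=0$, and $F_2\in C^1(\R)$ has a derivative $f_2$ with Lipschitz constant $L$. Moreover, $F(s)\ge\overline c_1s^2-\overline c_2$ with $\overline c_1,\overline c_2>0$, and $P:\R\to[0,\infty)$ is bounded and Lipschitz continuous.

\medskip\noindent
We define on $H$ the functionals
\[
\Phi(v):=\frac12\|B^\sigma v\|^2+\iO F_1(v),\qquad E(v):=\Phi(v)+\iO F_2(v),
\]
with the value $+\infty$ outside $D(\Phi):=\{v\in\VB:F_1(v)\in L^1(\Omega)\}$. Both are lower semicontinuous, $\Phi$ is convex and nonnegative, and the sublevel sets of $E$ are compact in $H$.

\medskip\noindent\textbf{(A4)} $\mu_0,S_0\in H$ and $\phi_0\in D(\Phi)$.

\medskip\noindent
For $\alpha,\beta\ge0$, a \emph{solution on $[0,T]$} is a triple $(\mu,\phi,S)$ with
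\begin{gather*}
\mu\in L^2(0,T;\VA),\quad\phi\in L^\infty(0,T;\VB),\quad\beta\dt\phi\in L^2(0,T;H),\quad F_1(\phi)\in L^1(Q),\\
\dt(\alpha\mu+\phi)\in L^2(0,T;\VAm),\quad S\in H^1(0,T;V_C^{-\tau})\cap L^2(0,T;\VC),
\end{gather*}
such that, with $R:=P(\phi)(S-\mu)$ and almost everywhere in $(0,T)$,
\begin{align}
&\langle\dt(\alpha\mu+\phi),v\rangle+(A^\rho\mu,A^\rho v)=(R,v)\quad\text{for all }v\in\VA,\label{e1}\\
&\eta:=\mu-\beta\dt\phi-f_2(\phi)\in\partial\Phi(\phi),\label{e2}\\
&\langle\dt S,v\rangle+(C^\tau S,C^\tau v)=-(R,v)\quad\text{for all }v\in\VC,\label{e3}
\end{align}
and $(\alpha\mu+\phi)(0)=\alpha\mu_0+\phi_0$, $(\beta\phi)(0)=\beta\phi_0$, $S(0)=S_0$. Here $\partial\Phi$ is the subdifferential in $H$.

Testing \eqref{e2} with $\phi+\theta(v-\phi)$ and letting $\theta\searrow0$, we see that it is equivalent to
\[
\Phi(v)\ge\Phi(\phi)+(\eta,v-\phi)+\tfrac12\|B^\sigma(v-\phi)\|^2\qquad\text{for all }v\in\VB.
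\]
This is the variational inequality of \cite{CGS}, so our notion of solution is the one used there. It follows that, for all $v\in D(\Phi)$,
\begin{equation}\label{sub}
E(v)\ge E(\phi)+(\mu-\beta\dt\phi,v-\phi)+\tfrac12\|B^\sigma(v-\phi)\|^2-\tfrac L2\|v-\phi\|^2.
\end{equation}

We use the following result of \cite[Thms.~2.3 and 2.5]{CGSwp}, as restated in \cite[Sect.~2]{CGS}.

\begin{theorem}\label{known}
Assume \textbf{(A1)}--\textbf{(A4)}. For $\alpha\in(0,1]$ and $\beta>0$ there is a solution such that
\begin{align}
&\|\dt(\alpha\mu+\phi)\|_{L^2(0,T;\VAm)}+\alpha^{1/2}\|\mu\|_{L^\infty(0,T;H)}+\|A^\rho\mu\|_{L^2(Q)}+\beta^{1/2}\|\dt\phi\|_{L^2(Q)}\notag\\
&\quad+\|\phi\|_{L^\infty(0,T;\VB)}+\|F(\phi)\|_{L^\infty(0,T;L^1(\Omega))}+\|P^{1/2}(\phi)(S-\mu)\|_{L^2(Q)}\notag\\
&\quad+\|S\|_{H^1(0,T;V_C^{-\tau})\cap C^0([0,T];H)\cap L^2(0,T;\VC)}\le K,\label{bound}
\end{align}
where $K$ is independent of $\alpha$ and $\beta$. The solution is unique if $\VA$ and $\VC$ are embedded in $L^4(\Omega)$.
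\end{theorem}

We also need the chain rule \cite[Lemme~3.3]{Br}. Let $\Psi$ be proper, convex and lower semicontinuous on a Hilbert space $\mathcal H$, let $v\in H^1(0,T;\mathcal H)$, and let $\xi\in L^2(0,T;\mathcal H)$ satisfy $\xi\in\partial\Psi(v)$ a.e. Then $\Psi(v)$ is absolutely continuous on $[0,T]$, with derivative $(\xi,\dt v)_{\mathcal H}$.

\begin{lemma}\label{chain}
For every solution with $\alpha=0$ and $\beta\ge0$, the function $E(\phi)$ is absolutely continuous on $[0,T]$, and
\begin{equation}\label{en}
\frac d{dt}E(\phi)+\|A^\rho\mu\|^2+\beta\|\dt\phi\|^2=(R,\mu),
\end{equation}
where the term with $\beta$ is omitted if $\beta=0$.
\end{lemma}

\begin{proof}
In view of \eqref{e1} with $v=\mu$, we have to show that $\frac d{dt}E(\phi)=\langle\dt\phi,\mu\rangle-\beta\|\dt\phi\|^2$. If $\beta>0$, this is the chain rule for $\Phi$ in $H$.

Let $\beta=0$, and write $\|\cdot\|_*$ for the norm of $\VAm$. By Ehrling's lemma there is $\kappa>0$ with $L\|v\|^2\le\|B^\sigma v\|^2+\kappa\|v\|_*^2$ on $\VB$. Hence $\Psi:=E+\frac\kappa2\|\cdot\|_*^2$, extended by $+\infty$, is convex on $\VAm$. It is lower semicontinuous there, because the sublevel sets of $E$ are compact in $H$. By \eqref{sub}, we have $J\mu+\kappa\phi\in\partial\Psi(\phi)$, where $J:\VA\to\VAm$ is the Riesz map. The chain rule in $\VAm$ gives the claim.
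\end{proof}

\section{The case $\alpha\searrow0$ for general operators}

In this section we assume only \textbf{(A1)}--\textbf{(A4)}. We call $v\in D(\Phi)$ a \emph{degenerate state} if there is $e\in N$ with $\|e\|=1$ such that
\begin{equation}\label{Z}
P(v)\,e=0\ \text{ a.e. in }\Omega\qquad\text{and}\qquad(e,w-v)\le0\ \text{ for all }w\in D(\Phi).
\end{equation}
The set of degenerate states is denoted by $\cZ$. Since $N$ is finite-dimensional, $\cZ$ is relatively closed in $D(\Phi)$ for the topology of $H$.

\begin{remark}\label{empty}
The set $\cZ$ is empty in each of the following cases:
\begin{itemize}
\item[(i)] $N=\{0\}$;
\item[(ii)] $P>0$ on $D(F_1)$;
\item[(iii)] $D(F_1)=\R$, and $\VB\cap L^\infty(\Omega)$ either contains $N$ or is dense in $H$.
\end{itemize}
In case (iii), $D(\Phi)$ contains the linear space $\VB\cap L^\infty(\Omega)$, to which $e$ would have to be orthogonal. Thus each of the hypotheses in \cite[Sects.~3 and 5]{CGS} implies $\cZ=\emptyset$. No growth condition on $F_1$ is needed in (iii).
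\end{remark}

\begin{lemma}\label{coerc}
Let $\cK\subset D(\Phi)\setminus\cZ$ be compact in $H$. Then there are $\delta,c>0$ such that
\[
\|\Pi\mu\|\le c\,\bigl(1+\|A^\rho\mu\|+\|\mu-\eta\|+\|P^{1/2}(v)\mu\|\bigr)
\]
whenever $\operatorname{dist}_H(v,\cK)\le\delta$, $\eta\in\partial\Phi(v)$, and $\mu\in\VA$.
\end{lemma}

\begin{proof}
Otherwise, there are $v_k,\eta_k,\mu_k$ that violate the inequality with $c=k$ and $\delta=1/k$. Then $r_k:=\|\Pi\mu_k\|\to\infty$. Along a subsequence, $v_k\to v\in\cK$ and $\Pi\mu_k/r_k\to e\in N$, with $\|e\|=1$. By \eqref{poinc}, both $\mu_k/r_k$ and $\eta_k/r_k$ tend to $e$ in $H$.

The products $P(v_k)\mu_k/r_k$ tend to $0$ in $H$ and to $P(v)e$ in $L^1(\Omega)$, so $P(v)e=0$. For $w\in D(\Phi)$ we have $(\eta_k,w-v_k)\le\Phi(w)-\Phi(v_k)\le\Phi(w)$. Dividing by $r_k$, we get $(e,w-v)\le0$. Hence $v\in\cZ$, a contradiction.
\end{proof}

Now let $\alpha_n\in(0,1]$ and $\beta_n>0$ satisfy $\alpha_n\to0$ and $\beta_n\to\beta\in[0,\infty)$. Let $(\mu_n,\phi_n,S_n)$ be corresponding solutions that satisfy \eqref{bound}. The functions $\phi_n$ are continuous in $H$ and take their values in a fixed sublevel set of $E$. Moreover,
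\[
\|\phi_n(t)-\phi_n(s)\|_{\VAm}\le c\,\bigl(|t-s|^{1/2}+\alpha_n^{1/2}\bigr).
\]
On that compact set, the distances of $H$ and $\VAm$ are uniformly equivalent. Hence $\{\phi_n\}$ is equicontinuous in $H$. By \eqref{bound} and the theorems of Ascoli and Aubin--Lions, we have for a subsequence
\begin{align}
&\phi_n\to\phi\ \text{ strongly in }C^0([0,T];H)\text{ and weakly-star in }L^\infty(0,T;\VB),\label{c1}\\
&\alpha_n\mu_n\to0\ \text{ strongly in }L^\infty(0,T;H),\\
&\dt(\alpha_n\mu_n+\phi_n)\to\dt\phi\ \text{ weakly in }L^2(0,T;\VAm),\\
&\beta_n\dt\phi_n\to\beta\dt\phi\ \text{ weakly in }L^2(Q),\text{ and strongly if }\beta=0,\\
&S_n\to S\ \text{ weakly in }H^1(0,T;V_C^{-\tau})\cap L^2(0,T;\VC)\text{ and strongly in }L^2(Q).\label{c5}
\end{align}
The initial conditions pass to the limit, and $\sup_{[0,T]}E(\phi)<\infty$. Let $T^*$ be the first time at which $\phi(t)\in\cZ$, with $T^*:=+\infty$ if there is none.

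Let $T'\in(0,T]$ with $T'<T^*$. For large $n$, we can apply Lemma~\ref{coerc} with $\cK=\phi([0,T'])$, $v=\phi_n(t)$, $\mu=\mu_n(t)$, and $\mu-\eta=\beta_n\dt\phi_n(t)+f_2(\phi_n(t))$. By \eqref{bound} and \eqref{poinc}, $\{\mu_n\}$ is bounded in $L^2(0,T';\VA)$. A diagonal argument gives a subsequence such that, for all these $T'$,
\begin{equation}\label{c6}
\mu_n\to\mu\ \text{ weakly in }L^2(0,T';\VA).
\end{equation}
Since $P(\phi_n)\to P(\phi)$ boundedly and in measure, $P(\phi_n)(S_n-\mu_n)$ converges to $P(\phi)(S-\mu)$ weakly in $L^2(0,T';H)$. The same holds with $P^{1/2}$ in place of $P$. Thus \eqref{e1} and \eqref{e3} pass to the limit. So does \eqref{e2}, because the maximal monotone operator induced by $\partial\Phi$ in $L^2(0,T';H)$ is strongly-weakly closed. Together with the lower semicontinuity of the norms in \eqref{bound}, this proves the following result.

\begin{theorem}\label{local}
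Assume \textbf{(A1)}--\textbf{(A4)}, and let $\alpha_n\to0$ and $\beta_n\to\beta\in[0,\infty)$. Then \eqref{c1}--\eqref{c6} hold along a subsequence. The limit $(\mu,\phi,S)$ is a solution for the parameters $(0,\beta)$ on every interval $[0,T']\subset[0,T]$ with $T'<T^*$. Moreover, $E(\phi)$ is bounded on $[0,T]$, and
\begin{equation}\label{upto}
A^\rho\mu,\quad\beta\dt\phi,\quad P^{1/2}(\phi)(S-\mu)\ \in\ L^2(0,\min\{T^*,T\};H).
\end{equation}
\end{theorem}

\section{The case $\alpha\searrow0$ with no-flux conditions}

We now show that $T^*=+\infty$ under the following assumptions.

\medskip\noindent\textbf{(B1)} $N$ consists of the constant functions, and every interior point of $D(F_1)$ is the mean value of some element of $D(\Phi)$.

\medskip\noindent\textbf{(B2)} $D(F_1)$ is bounded, and
\begin{equation}\label{agmon}
\|v\|_\infty^2\le c\,\|v\|_{V_C^{2\tau}}\|v\|_{V_C^{4\tau}}\qquad\text{for all }v\in V_C^{4\tau}.
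\end{equation}

\begin{remark}
The second part of \textbf{(B1)} holds if $\VB$ contains the constants. It also holds if $\VB$ contains $C_c^\infty(\Omega)$, as one sees by using multiples of cutoff functions.

If $C=-\Delta$ with Neumann or Dirichlet conditions and $\tau\ge1/4$, then $V_C^{2\tau}\subset H^1(\Omega)$ and $V_C^{4\tau}\subset H^2(\Omega)$, so \eqref{agmon} follows from Agmon's inequality. For general $C$, it follows by interpolation from $V_C^{3\tau}\subset L^\infty(\Omega)$. No embedding is required of $\VA$ or $\VB$.
\end{remark}

Under \textbf{(B1)}, the second condition in \eqref{Z} says that $\overline v$ is maximal or minimal among the mean values of elements of $D(\Phi)$. Since $v$ takes its values in $D(F_1)$, this forces $v$ to be identically equal to an endpoint of $D(F_1)$. Therefore,
\begin{equation}\label{pure}
\cZ=\{\,b:\ b\text{ is an endpoint of }D(F_1),\ \ b\in D(\Phi),\ \ P(b)=0\,\}.
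\end{equation}

\begin{lemma}\label{noext}
Assume \textbf{(A1)}--\textbf{(A4)}, \textbf{(B1)}, \textbf{(B2)}, and $\phi_0\notin\cZ$. Then $T^*=+\infty$ in Theorem~\ref{local}.
\end{lemma}

\begin{proof}
Suppose that $T^*\le T$. Then $T^*>0$ and $\phi(T^*)=b\in\cZ$. Changing the signs of $\mu,\phi,S$ and reflecting $F$ and $P$ if necessary, we may assume that $b=\max D(F_1)$. We set
\begin{gather*}
d:=\iO(b-\phi),\qquad\cE:=E(\phi)-E(b),\qquad q^2:=\iO P(\phi)S^2,\\
\cD:=\|A^\rho\mu\|^2+\beta\|\dt\phi\|^2+\frac12\iO P(\phi)\mu^2.
\end{gather*}
The function $d$ is absolutely continuous, positive on $[0,T^*)$, and zero at $T^*$. By \eqref{upto}, $q^2$ and $\cD$ are integrable on $(0,T^*)$. Since $b-\phi$ is nonnegative and bounded, and $P(b)=0$,
\begin{equation}\label{small}
\|b-\phi\|^2+\iO P(\phi)\le c\,d.
\end{equation}
We fix $t_1\in(0,T^*)$ such that $d\le d(0)/2$ on $[t_1,T^*]$, and work on this interval. The constants $c$ will not depend on the parameters $t_0$ and $\lambda$ introduced below.

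\step{The relative energy}
From \eqref{en}, Young's inequality, and the lower semicontinuity of $E$, we obtain
\begin{equation}\label{E}
\cE'+\cD\le\tfrac12q^2,\qquad\liminf_{t\nearrow T^*}\cE(t)\ge0.
\end{equation}
Next, let $v:=b+\theta(\phi_0-b)$ with $\theta:=d(t)/d(0)\in[0,1/2]$. Then $v$ and $\phi(t)$ have the same mean value, and $\|v-b\|\le cd$. By the convexity of $\Phi$, we have $E(v)\le E(b)+cd$, and by \eqref{small} we have $\|v-\phi\|\le c\sqrt d$. In \eqref{sub} we may replace $\mu$ by $\mu-\overline\mu$ for this $v$. Hence \eqref{poinc} yields
\begin{equation}\label{Loj}
\cE\le c\sqrt{d\,\cD}+c\,d.
\end{equation}

\step{The mass}
We take $v=\phi_0$ in \eqref{sub}. As $\iO(\phi_0-\phi)=d-d(0)$, we find that
\[
-\overline\mu\,\bigl(d(0)-d\bigr)\le c\,\bigl(1+\|\mu-\overline\mu\|+\beta\|\dt\phi\|\bigr),\qquad\text{whence}\qquad-\overline\mu\le c\,(1+\sqrt\cD).
\]
Now put
\[
\eps(t)^2:=\sup\Bigl\{\iO P(\phi(t))z^2:\ \|z\|_{\VA}\le1\Bigr\}.
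\]
As $t\nearrow T^*$, we have $P(\phi(t))\to0$ boundedly and in measure. Since the unit ball of $\VA$ is compact in $H$, it follows that $\eps(t)\to0$. Taking $v=1$ in \eqref{e1}, and using \eqref{small} and the Cauchy--Schwarz inequality, we obtain
\begin{align*}
-d'&=\iO P(\phi)S-\overline\mu\iO P(\phi)-\iO P(\phi)(\mu-\overline\mu)\\
&\le c\sqrt d\,q+c\,d\,(1+\sqrt\cD)+c\,\eps\sqrt{d\,\cD}.
\end{align*}
For $t_0\in[t_1,T^*)$, let $\delta:=\sup_{[t_0,T^*)}(\eps+\sqrt d)$. Then $\delta\to0$ as $t_0\nearrow T^*$, and
\begin{equation}\label{M}
-d'\le G:=c\,\bigl(\sqrt d\,q+\delta\sqrt{d\,\cD}+d\bigr)\qquad\text{a.e. in }(t_0,T^*).
\end{equation}

\step{The weighted estimate}
Let $\lambda\ge1$ and $\omega(t):=e^{\lambda(t-t_0)}$. With all time integrals taken over $(t_0,T^*)$, we introduce the finite quantities
\[
X:=\max_{[t_0,T^*]}\omega d,\qquad Y:=\int\omega d,\qquad U:=\int\omega\cD,\qquad W:=\int\omega q^2.
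\]
By \eqref{Loj}, $\lambda\cE\le\frac12\cD+c\lambda^2d$. Hence \eqref{E} gives
\[
(\omega\cE)'+\tfrac12\omega\cD\le c\lambda^2\omega d+\tfrac12\omega q^2.
\]
We integrate over $(t_0,t)$ and let $t\nearrow T^*$. Since $\cE(t_0)\le c$,
\begin{equation}\label{W1}
U\le c\,(1+\lambda^2Y+W).
\end{equation}
Because $d(T^*)=0$, \eqref{M} implies that $d(t)\le\int_t^{T^*}G$. Thus $X\le\int\omega G$, and $\lambda Y\le\int\omega G$ by Fubini's theorem. Consequently,
\[
\lambda X+\lambda^2Y\le c\lambda\bigl(\sqrt{YW}+\delta\sqrt{YU}+Y\bigr).
\]
By Young's inequality, we have for all large $\lambda$
\begin{equation}\label{W2}
\lambda X+\lambda^2Y\le c\,(W+\delta^2U).
\end{equation}
If $t_0$ is so close to $T^*$ that $\delta$ is small, then \eqref{W1} and \eqref{W2} combine to give
\begin{equation}\label{Carl}
\lambda X+U\le c\,(1+W).
\end{equation}

\step{The nutrient}
We have $\|R\|^2\le c(q^2+\cD)$, so $R\in L^2(0,T^*;H)$. Maximal regularity for \eqref{e3} gives $S\in H^1(t_1,T^*;H)\cap L^2(t_1,T^*;V_C^{2\tau})$. In particular,
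\[
\gamma:=\int\|S\|_{V_C^{2\tau}}^2\to0\qquad\text{as }t_0\nearrow T^*.
\]
We split $S=S^\flat+S^\sharp$, where $S^\flat$ is the projection of $S$ onto the eigenspaces of $C^{2\tau}$ with eigenvalues at most $\lambda$. By \eqref{agmon}, $\|S^\flat\|_\infty^2\le c\lambda\|S\|_{V_C^{2\tau}}^2$. Together with \eqref{small}, this yields
\[
\int\omega\iO P(\phi)|S^\flat|^2\le c\,\gamma\lambda X.
\]
Testing \eqref{e3} with $S^\sharp$, we get $\frac12\frac d{dt}\|S^\sharp\|^2+\lambda\|S^\sharp\|^2\le\|R\|\,\|S^\sharp\|$, and thus
\[
\frac d{dt}\bigl(\omega\|S^\sharp\|^2\bigr)+\frac\lambda2\,\omega\|S^\sharp\|^2\le\frac2\lambda\,\omega\|R\|^2.
\]
Hence $\int\omega\|S^\sharp\|^2\le c+c\lambda^{-2}(W+U)$. Since $P$ is bounded, we conclude that
\begin{equation}\label{W3}
W\le c\,\bigl(1+\gamma\lambda X+\lambda^{-2}(W+U)\bigr).
\end{equation}

\step{Conclusion}
By \eqref{Carl} and \eqref{W3}, $W\le c+c(\gamma+\lambda^{-2})(1+W)$. We now fix $t_0$ so close to $T^*$ that $\gamma$ is also small. Then $W\le c$ for all large $\lambda$, and \eqref{Carl} gives $\lambda\,d(t_0)\le\lambda X\le c$. Letting $\lambda\to\infty$, we obtain $d(t_0)=0$, a contradiction.
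\end{proof}

We can now state our main result.

\begin{theorem}\label{main}
Assume \textbf{(A1)}--\textbf{(A4)}. Suppose either that $\cZ=\emptyset$, or that \textbf{(B1)} and \textbf{(B2)} hold and $\phi_0\notin\cZ$. Then the following holds for the solutions of Theorem~\ref{known}.
\begin{itemize}
\item[\rm(i)] For every $\beta_0>0$, the component $\mu$ is bounded in $L^2(0,T;\VA)$, uniformly for $\alpha\in(0,1]$ and $\beta\in(0,\beta_0]$.
\item[\rm(ii)] If $\alpha_n\to0$ and $\beta_n\to\beta\in[0,\infty)$, then \eqref{c1}--\eqref{c6} hold with $T'=T$ along a subsequence. The limit is a solution on $[0,T]$ for the parameters $(0,\beta)$. It satisfies $F_1(\phi)\in L^\infty(0,T;L^1(\Omega))$ and $\phi(t)\notin\cZ$ for all $t\in[0,T]$. If $\beta>0$, then also $\mu\in L^2(0,T;V_A^{2\rho})$.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (ii) follows from Theorem~\ref{local} and Lemma~\ref{noext}; the last claim follows by comparison in \eqref{e1}. If (i) failed, then $\|\mu_n\|_{L^2(0,T;\VA)}\to\infty$ along some sequence $(\alpha_n,\beta_n)$. By \eqref{bound}, $\alpha_n\to0$, and we may assume that $\beta_n$ converges. This contradicts (ii).
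\end{proof}

\begin{remark}
By \eqref{pure}, Theorem~\ref{main} applies to the situation described in the Introduction. For $\rho=\sigma=\tau=1/2$ and $\beta=0$, it yields global weak solutions to the unrelaxed model with the potentials \eqref{log} and \eqref{obs}.

The condition $\phi_0\notin\cZ$ cannot be omitted. Take Neumann Laplacians, $F=F_{log}$, $P\equiv0$, and $\phi_0=1$. A solution with $\alpha=0$ conserves the mean value of $\phi$, so $\phi\equiv1$. But $\partial\Phi(1)=\emptyset$, since $F_{log}$ has infinite slope at $1$.
\end{remark}

\begin{remark}
When $\cZ\ne\emptyset$, we do not know whether Lemma~\ref{noext} holds for the Laplacian with $\tau<1/4$, or when $D(F_1)$ is a half-line. In these cases we only have Theorem~\ref{local}. Uniqueness for the limit problem is not addressed here.
\end{remark}

\section{The case of an unbounded eigenfunction of $C$}

We show that Theorem~\ref{main} is false without \eqref{agmon}. Let $\Omega$ be the unit ball, let $g(x):=1/|x|\in H$, and choose the data as follows.
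\begin{itemize}
\item $A$ is the Neumann Laplacian and $\rho=1$, so that $\VA\subset H^2(\Omega)\subset L^\infty(\Omega)$.
\item $B$ is the operator of the form $a(v,v):=\iO(|\nabla v|^2+gv^2)$ on $H^1(\Omega)$, and $\sigma=1/2$.
\item $C$ is the operator of the form $sg+z\mapsto\|z\|_{H^2(\Omega)}^2$, where $s\in\R$ and $z\in D(A)$ with $(z,g)=0$, and $\tau=1/2$. This form is closed, and its domain is densely and compactly embedded in $H$. Note that $Cg=0$.
\item $F_1$ is the indicator function of $[-1,1]$, $F_2(s)=(1-s^2)/2$, and $P(s)=\min\{(1-s)^+,2\}$.
\item $\mu_0=0$, $S_0=3g$, and $\phi_0=1-\epsilon$ with $\epsilon\in(0,1)$.
\end{itemize}
All the hypotheses of the second alternative in Theorem~\ref{main} hold, except for \eqref{agmon}.

\begin{theorem}\label{ex1}
For every $T>0$ and all sufficiently small $\epsilon$, the above problem with $\alpha=\beta=0$ has no solution on $[0,T]$.
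\end{theorem}

\begin{proof}
We begin with a family of test functions. For $w\in H^1(\Omega)$ with $0\le w\le2$,
\begin{equation}\label{quad}
\Phi(1)-\Phi(1-w)=(g,w)-\tfrac12a(w,w).
\end{equation}
Fix a nonnegative $\zeta\in C_c^\infty(\Omega)$ with $\iO\zeta=1$, and put $k:=a(\zeta,\zeta)$. For $m>0$, let $\ell:=(km)^{1/4}$ and $w_m(x):=m\ell^{-3}\zeta(x/\ell)$. There is $m_0>0$ such that $\ell\le1$ and $w_m\le2$ for $m\le m_0$. For these $m$ we have $(g,w_m)\ge m/\ell$ and $a(w_m,w_m)\le km^2\ell^{-5}=m/\ell$. Hence, with $k_0:=\frac12k^{-1/4}$,
\begin{equation}\label{gain}
\iO w_m=m,\qquad\Phi(1)-\Phi(1-w_m)\ge k_0\,m^{3/4}.
\end{equation}
In particular, $\partial\Phi(1)$ contains no bounded function: any element $\eta$ satisfies $(\eta,w_m)\ge k_0m^{3/4}$ for all small $m$.

Suppose that $(\mu,\phi,S)$ is a solution. Write $u:=1-\phi=P(\phi)$, $d:=\iO u$, and $S=sg+z$ with $(z,g)=0$. Since $\eta=\mu+\phi\in\partial\Phi(\phi)$ is bounded in $\Omega$ for a.e.\ $t$, we have $d>0$ a.e.\ in $(0,T)$.

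Adding \eqref{en} to \eqref{e3} tested with $S$, we find that
\[
\int_0^T\bigl(\|A\mu\|^2+\|z\|_{H^2(\Omega)}^2+\|R\|^2\bigr)\le c.
\]
Here and below, the constants depend neither on $\epsilon$ nor on the solution. We have $s'=-(R,g)/\|g\|^2$ and $d'=-\iO R$. Hence there is $T_0\in(0,T]$, independent of $\epsilon$, such that $s\ge2$ and $d\le m_0$ on $[0,T_0]$ for all small $\epsilon$.

Let $j:=\Phi(1)-\Phi(\phi)$. By \eqref{quad}, $j\le(g,u)$. Testing $\eta\in\partial\Phi(\phi)$ with $1$ gives $(\mu,u)\le j+d$. Therefore, a.e.\ in $(0,T_0)$,
\[
-d'=s(g,u)+(z,u)-(\mu,u)\ge j-(1+\|z\|_\infty)\,d.
\]
Testing instead with $1-w_d$, and using \eqref{gain} and $\iO(u-w_d)=0$, we obtain
\[
j\ge k_0d^{3/4}+(\eta-\overline\mu,u-w_d)\ge k_0d^{3/4}-c\,(1+\|A\mu\|)\,d.
\]
Thus $d'\le-k_0d^{3/4}+hd$ with some $h\ge0$ that satisfies $\int_0^{T_0}h\le c$.

The function $y(t):=d(t)\exp(-\int_0^th)$ then satisfies $y'\le-k_1y^{3/4}$, with $k_1>0$ independent of $\epsilon$. It is nonincreasing and positive a.e., hence positive on $[0,T_0)$. Integration gives $k_1T_0\le4(\epsilon|\Omega|)^{1/4}$, which is false for small $\epsilon$.
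\end{proof}

\section{The case $\alpha>0$, $\beta\searrow0$}

We finally show that the condition $\alpha L<1$ of \cite[Thm.~4.1]{CGS} cannot be replaced by $\alpha L\le1$. Let $\Omega$ be the unit ball, $\Omega_\pm:=\Omega\cap\{\pm x_1>0\}$, and $\chi:=\operatorname{sign}x_1$. Let $\rho=\sigma=\tau=1/2$, and let $A=B=C$ be the operator of the form
\[
\int_{\Omega_+}|\nabla v|^2+\int_{\Omega_-}|\nabla v|^2+|\Omega|^{-1}(v,\chi)^2\qquad\text{on }H^1(\Omega_+)\oplus H^1(\Omega_-).
\]
Then $A1=0$ and $A\chi=\chi$. The form domain is embedded in $L^4(\Omega)$, so the solution for $\alpha,\beta>0$ is unique. We take $F$ as in Section~5, so that $L=1$, and
\[
\alpha=1,\quad P(s)=\min\{(1+s)^+,2\},\quad\mu_0=-\tfrac14,\quad\phi_0=\tfrac14(1+\chi),\quad S_0=-2+8\chi.
\]

\begin{theorem}\label{ex2}
For these data and any $T>0$, no weak cluster point in $L^2(Q)^3$ of the solutions as $\beta\searrow0$ is a solution for $\alpha=1$, $\beta=0$.
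\end{theorem}

\begin{proof}
It suffices to consider small $T$ and $\beta\le1$. We look for the solution in the form
\[
\phi=m+\psi\chi,\qquad\mu+\phi=w_0+w_1\chi,\qquad S=-2-w_0+s\chi,
\]
with coefficients that depend only on time. Put $x:=m-2-2w_0$ and $y:=s-w_1+\psi$, so that $S-\mu=x+y\chi$, and put $\kappa:=\psi y-2$. As long as $|m|+|\psi|<1$, the system is solved if
\begin{align}
&\beta m'=w_0,\qquad w_0'=m^2-m+\kappa-2(1+m)w_0,\label{osc}\\
&\beta\psi'=w_1-\psi,\qquad w_1'=\psi-w_1+r,\qquad s'=-s-r,\notag
\end{align}
where $r:=\psi x+(1+m)y$. Initially, $m=\psi=w_1=\frac14$, $w_0=\kappa=0$, and $s=8$.

Consider the region where $|m|,|\psi|<\frac12$, $|w_0|,|w_1|<1$, and $|s|<9$. While the solution stays there, $|w_1'|+|s'|\le c$, with $c$ independent of $\beta$. Since $\beta\psi''+\psi'=w_1'$ and $\psi'(0)=0$, also $|\psi'|+|\kappa'|\le c$. The function
\[
I:=\frac{w_0^2}{2\beta}+\frac{m^2}2-\frac{m^3}3-\kappa m
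\]
satisfies $I(0)=\frac5{192}$ and $I'=-2(1+m)w_0^2/\beta-\kappa'm$. It follows that
\[
\frac{w_0^2}{2\beta}+\frac{m^2}3\le\frac5{192}+ct,\qquad\text{and then}\qquad|I'|\le c.
\]
Hence, for small $T$ independent of $\beta$, the solution stays in the region on $[0,T]$, and
\begin{equation}\label{low}
w_0^2\le\frac\beta{16},\qquad|\kappa|\le\frac1{20},\qquad I\ge\frac1{48}.
\end{equation}

Now let $\beta\searrow0$ along a sequence. For a subsequence, $\psi,w_1,s$ converge uniformly, $\kappa\to\kappa_*$ and $w_0\to0$ uniformly, and $m\to m_*$ and $m^2\to n_*$ weakly-star in $L^\infty(0,T)$. From \eqref{osc} we get $n_*-m_*+\kappa_*=0$.

Suppose that the limit is a solution for $\beta=0$. Then \eqref{e1} with $v=1$ gives $m_*^2-m_*+\kappa_*=0$. Thus $n_*=m_*^2$, so $m\to m_*$ strongly in $L^2(0,T)$. Moreover, $|m_*|\le2|\kappa_*|$, because $|m_*|\le\frac12$. By \eqref{osc},
\[
\int_0^T\frac{w_0^2}\beta=\bigl[w_0m\bigr]_0^T-\int_0^Tm\,w_0'\ \longrightarrow\ -\int_0^Tm_*(m_*^2-m_*+\kappa_*)=0.
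\]
Therefore,
\[
\lim\int_0^TI=\int_0^T\Bigl(\frac{m_*^2}2-\frac{m_*^3}3-\kappa_*m_*\Bigr)\le5\int_0^T\kappa_*^2\le\frac T{80},
\]
which contradicts \eqref{low}.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AN} S. Agmon, L. Nirenberg, Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space, \emph{Comm. Pure Appl. Math.} \textbf{20} (1967), 207--229.

\bibitem{Br} H. Brezis, ``Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert'', North-Holland, Amsterdam, 1973.

\bibitem{CGH} P. Colli, G. Gilardi, D. Hilhorst, On a Cahn--Hilliard type phase field system related to tumor growth, \emph{Discrete Contin. Dyn. Syst.} \textbf{35} (2015), 2423--2442.

\bibitem{CGRS1} P. Colli, G. Gilardi, E. Rocca, J. Sprekels, Vanishing viscosities and error estimate for a Cahn--Hilliard type phase field system related to tumor growth, \emph{Nonlinear Anal. Real World Appl.} \textbf{26} (2015), 93--108.

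\bibitem{CGRS2} P. Colli, G. Gilardi, E. Rocca, J. Sprekels, Asymptotic analyses and error estimates for a Cahn--Hilliard type phase field system modelling tumor growth, \emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{10} (2017), 37--54.

\bibitem{CGSwp} P. Colli, G. Gilardi, J. Sprekels, Well-posedness and regularity for a fractional tumor growth model, \emph{Adv. Math. Sci. Appl.} \textbf{28} (2019), 343--375.

\bibitem{CGS} P. Colli, G. Gilardi, J. Sprekels, Asymptotic analysis of a tumor growth model with fractional operators, arXiv:1908.10651 (2019).

\bibitem{CRS} P. Colli, E. Rocca, J. Sprekels, On the hyperbolic relaxation of the chemical potential in a phase field tumor growth model, arXiv:2511.21489 (2025).

\bibitem{CGGGR} M. Conti, P. Galimberti, S. Gatti, A. Giorgini, G. Ricchi, On the dynamics of an unconstrained phase-field approximation of the Cahn--Hilliard equation, arXiv:2611.40071 (2026).

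\bibitem{FGR} S. Frigeri, M. Grasselli, E. Rocca, On a diffuse interface model of tumor growth, \emph{European J. Appl. Math.} \textbf{26} (2015), 215--243.

\bibitem{FLR} S. Frigeri, K. F. Lam, E. Rocca, On a diffuse interface model for tumour growth with non-local interactions and degenerate mobilities, Springer INdAM Series \textbf{22}, Springer, Cham, 2017, pp.~217--254.

\bibitem{GSS} M. Grasselli, L. Scarpa, A. Signori, Cahn--Hilliard equations with singular potential, reaction term and pure phase initial datum, arXiv:2404.12113 (2024).

\bibitem{HZO} A. Hawkins-Daarud, K. G. van der Zee, J. T. Oden, Numerical simulation of a thermodynamically consistent four-species tumor growth model, \emph{Int. J. Numer. Meth. Biomed. Engng.} \textbf{28} (2012), 3--24.

\bibitem{KNP} N. Kenmochi, M. Niezg\'odka, I. Paw{\l}ow, Subdifferential operator approach to the Cahn--Hilliard equation with constraint, \emph{J. Differential Equations} \textbf{117} (1995), 320--356.

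\bibitem{MZ} A. Miranville, S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} \textbf{27} (2004), 545--582.

\end{thebibliography}

\end{document}
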